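\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\BSD}{BSD}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Birch and Swinnerton-Dyer formula modulo squares]{On the Birch and Swinnerton-Dyer formula modulo squares for quadratic twists: a proof through imaginary quadratic fields}
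\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an elliptic curve $E/\Q$ and two fundamental discriminants $D,D'$, prime to its conductor, whose quadratic characters agree at the primes of additive reduction. Suppose that the twists $E^{D}$ and $E^{D'}$ have analytic rank at most one. We give a short proof that the Birch and Swinnerton-Dyer formula modulo $(\Q^\times)^2$ holds for one of them exactly when it holds for the other. This contains the main theorem of Barrios and Mok. We join $D$ to $D'$ by a chain of discriminants of alternating sign, changing the behaviour of at most one bad prime at each step, and we compare neighbouring twists over an imaginary quadratic field. The proof needs no Hilbert modular forms, no Shimura curve other than $X_0(N)$, and no computation of Tamagawa numbers at primes of additive reduction.
\end{abstract}

\maketitle

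\section{Introduction}

Let $E/\Q$ be an elliptic curve, with conductor $N$ and minimal discriminant $\Delta$. How much of the Birch and Swinnerton-Dyer formula passes from $E$ to its quadratic twists? Barrios and Mok \cite{BM} proved that, in analytic rank at most one and for a large class of positive discriminants, the formula modulo rational squares does pass. Our aim is to give a short proof of their theorem, in a somewhat more general form.

\medskip

Write $\cD$ for the set of fundamental discriminants prime to $N$, of either sign and including $1$. For $D\in\cD$ let $\chi_D$ be the Kronecker character and $E^D$ the quadratic twist. By modularity $L(s,E^D/\Q)$ is entire, and its root number is
\begin{equation}\label{sign}
\epsilon(E^D/\Q)=\chi_D(-N)\,\epsilon(E/\Q).
\end{equation}
Let $r(D)$ be its order of vanishing at $s=1$, that is, the analytic rank, and let $L^*(1,E^D/\Q)$ be its leading Taylor coefficient there. Put $\cD_{\le1}=\{D\in\cD: r(D)\le 1\}$. For $D\in\cD_{\le1}$, the theorems of Gross--Zagier \cite{GZ} and Kolyvagin \cite{Ko} show that $E^D(\Q)$ has rank $r(D)$ and that $\Sha(E^D/\Q)$ is finite.

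\medskip

We shall need the conjectural leading coefficient over quadratic fields as well as over $\Q$. Let $A$ be an elliptic curve over a number field $k$ of discriminant $D_k$, and assume that $\Sha(A/k)$ is finite; its order is then a square \cite{Ca4}. Following Tate \cite{Ta}, set
\begin{align*}
\BSD(A/k)&=\frac{\#\Sha(A/k)}{(\#A(k)_{\mathrm{tors}})^2}\cdot\Reg(A/k)\cdot\prod_{v\nmid\infty}c_v(A/k)\cdot\Omega(A/k),\\
\Omega(A/k)&=\frac{1}{\sqrt{|D_k|}}\ \prod_{v\nmid\infty}\Big|\frac{\eta}{\eta_v}\Big|_v\ \prod_{v\text{ real}}\int_{A(k_v)}|\eta|\ \prod_{v\text{ complex}}\int_{A(k_v)}|\eta\wedge\overline{\eta}|.
\end{align*}
Here the regulator is formed with the N\'eron--Tate height $\widehat h_k=[k:\Q]\,\widehat h_\Q$, the $c_v$ are the local Tamagawa numbers, $\eta$ is any non-zero invariant differential over $k$, and $\eta_v$ is a N\'eron differential at $v$. At a complex place $|dz\wedge d\overline z|=2\,dx\,dy$. For $k=\Q$ the factor $\Omega(A/\Q)$ is the real N\'eron period $\Omega^+_{A/\Q}$.

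For non-zero real numbers we write $a\sim b$ if $a/b\in(\Q^\times)^2$. For $D\in\cD_{\le1}$ put
\[
S(D)=\frac{L^*(1,E^D/\Q)}{\BSD(E^D/\Q)}.
\]
The Birch and Swinnerton-Dyer formula for $E^D/\Q$ is the assertion $S(D)=1$, and the formula \emph{modulo squares} is the assertion $S(D)\sim1$.

\begin{theorem}\label{main}
Let $D,D'\in\cD_{\le1}$, and suppose that $\chi_D(l)=\chi_{D'}(l)$ for every prime $l$ with $l^2\mid N$. Then the Birch and Swinnerton-Dyer formula modulo squares holds for $E^{D}/\Q$ if and only if it holds for $E^{D'}/\Q$.
\end{theorem}

The proof has two ingredients, one analytic and one arithmetic. Both concern a pair of coprime discriminants $d_1,d_2\in\cD_{\le1}$, not both equal to $1$. To such a pair we attach
\begin{equation}\label{pair}
K=\Q(\sqrt{d_1d_2}),\qquad H=K(\sqrt{d_1})=K(\sqrt{d_2}),\qquad A=E^{d_1}\times_\Q K\cong E^{d_2}\times_\Q K.
\end{equation}
Then $D_K=d_1d_2$, the extension $H/K$ is unramified at all finite places, and a prime $l\mid N$ splits in $K$ exactly when $\chi_{d_1}(l)=\chi_{d_2}(l)$. The two eigenspaces of $\Gal(K/\Q)$ on $A(K)\otimes\Q$ are the spaces $E^{d_i}(\Q)\otimes\Q$, so $A(K)$ has rank $r(d_1)+r(d_2)$. Let $\omega$ be a N\'eron differential of $E/\Q$, and let $\|\omega\|^2=\int_{E(\CC)}|\omega\wedge\overline\omega|$. When $K$ is imaginary we define
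\[
\Lambda(d_1,d_2)=\frac{\|\omega\|^2}{\sqrt{|D_K|}}\cdot\Reg(A/K)\cdot\prod_{\substack{q\mid N\\ q\text{ inert in }K}}v_q(\Delta).
\]

\begin{theorem}\label{analytic}
Let $d_1,d_2\in\cD_{\le1}$ be coprime and of opposite signs. Assume that either
\begin{itemize}
\item[(a)] every prime dividing $N$ splits in $K$; or
\item[(b)] exactly one prime $p\mid N$ is inert in $K$, with $p^2\nmid N$, and $r(d_1)=r(d_2)=0$.
\end{itemize}
Then $L^*(1,E^{d_1}/\Q)\,L^*(1,E^{d_2}/\Q)\sim\Lambda(d_1,d_2)$.
\end{theorem}

Case (a) comes from the Gross--Zagier formula on $X_0(N)$; for $d_1=1$ this comparison is made in \cite[Chapter V]{GZ}. Case (b) comes from the formula of Gross \cite{Gr}, which Agashe \cite{Ag} used to study the squareness of central values at prime level. We quote both formulas in the form given by Cai, Shu and Tian \cite{CST}. Since only one prime is inert in (b), the factor $v_p(\Delta)$ can be read off from the monodromy pairing of $J_0(N)$ at $p$.

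\begin{theorem}\label{arithmetic}
Let $d_1,d_2\in\cD_{\le1}$ be coprime and of opposite signs. Assume that every prime $l$ with $l^2\mid N$ splits in $K$. Then $\BSD(E^{d_1}/\Q)\,\BSD(E^{d_2}/\Q)\sim\Lambda(d_1,d_2)$.
\end{theorem}

Here we use the classical invariance of $\BSD$ under isogeny and restriction of scalars, due to Cassels, Tate and Milne \cite{Ca8,Ta,Mi1}. Applying it modulo squares is the method of T.~and V.~Dokchitser \cite{DD1}. The gain is that $A/K$ has \emph{good} reduction above $d_1d_2$. So the Tamagawa numbers of the twists at these primes never have to be found, and even discriminants need no separate treatment.

\medskip

Together the two theorems give $S(d_1)S(d_2)\sim1$ in cases (a) and (b). Theorem~\ref{main} follows by joining $D$ to $D'$ through such pairs, which the non-vanishing theorem of Friedberg and Hoffstein \cite{FH} allows. The theorem of Barrios and Mok is a special case.

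\begin{corollary}\label{BMcor}
Write $N=N_+N_-$ with $N_+,N_-$ coprime and $N_-$ squarefree. Let $D$ be a positive fundamental discriminant satisfying the modified Heegner hypothesis: $\chi_D(l)=1$ for primes $l\mid N_+$, and $\chi_D(q)=-1$ for primes $q\mid N_-$. If $E/\Q$ and $E^D/\Q$ have analytic rank at most one, then the Birch and Swinnerton-Dyer formula modulo squares holds for both or for neither.
\end{corollary}

\begin{proof}
A prime $l$ with $l^2\mid N$ divides $N_+$, so $\chi_D(l)=1$. Apply Theorem~\ref{main} with $D'=1$.
\end{proof}

When $N_-$ has an odd number of prime factors this is \cite[Theorem 1.1]{BM}; as explained there, Mok had earlier treated odd $D$ with $N_-$ an odd prime. When the number is even it is \cite[Theorem 1.4]{BM}, without the assumption made there in rank one that $E$ has a prime of multiplicative reduction. Theorem~\ref{main} also contains Corollary 1.5 and Theorems 3.4 and 5.1--5.3 of \cite{BM}. It covers negative discriminants too, an extension which \cite{BM} anticipates.

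\medskip

The proof in \cite{BM} works over the real field $\Q(\sqrt D)$. Its analytic half uses Zhang's formulas for Hilbert modular forms and the results of Mok \cite{Mok}, who extended theorems of Ribet and Takahashi \cite{RT,Tak} to Shimura curves over totally real fields. Its arithmetic half uses a classification of Tamagawa numbers under twisting, and a case analysis at $2$ that ends in a machine computation. None of this is needed here. We do borrow two ideas from these papers. An auxiliary discriminant of the opposite sign, giving two imaginary quadratic fields, is one step in the proof of \cite[Theorem 3.2]{Mok}. Passing through a third twist altered at one prime is the device of \cite[Section 5]{BM}. Our contribution is to observe that steps of the two kinds (a) and (b) already connect all the twists in question, and that in each step both sides of the formula are easily computed over $K$.

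We note that a recent preprint \cite{OAI} announces the exact formula for all elliptic curves over $\Q$ whose $q^\infty$-Selmer group has corank at most one for some prime $q$. That much stronger statement would imply Theorem~\ref{main}; we make no use of it.

\medskip

Section~\ref{Sec2} contains the proof of Theorem~\ref{analytic}. In Section~\ref{Sec3} we build the chain and deduce Theorem~\ref{main}, granting Theorem~\ref{arithmetic}, which is proved in Section~\ref{Sec4}. Section~\ref{Sec5} is a supplement, not needed for Theorem~\ref{main}: it recovers the two auxiliary results \cite[Theorems 1.2 and 1.3]{BM}.

\section{Proof of Theorem~\ref{analytic}}\label{Sec2}

Let $f$ be the newform attached to $E$, with Hecke eigenvalues $a_l$, and let $(f,f)$ be the integral of $|f|^2\,dx\,dy$ over a fundamental domain for $\Gamma_0(N)$. Fix a non-constant morphism $\varphi:X_0(N)\to E$ over $\Q$ with $\varphi(\infty)=0$. Then $\varphi^*\omega=c\cdot2\pi i f(z)\,dz$ with $c\in\Q^\times$. Integrating gives $\deg\varphi\cdot\|\omega\|^2=8\pi^2c^2(f,f)$, so
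\begin{equation}\label{petersson}
8\pi^2(f,f)\sim\deg\varphi\cdot\|\omega\|^2 .
\end{equation}

For a prime $p$ dividing $N$ exactly, let $B$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$, and let $R\subset B$ be an Eichler order of level $N/p$. Let $X$ be the finite set $B^\times\backslash\widehat B^\times/\widehat R^\times$. The module $\Z[X]$ carries Hecke operators $T_l$ for $l\nmid N$. It also carries the pairing for which distinct elements of $X$ are orthogonal and
\[
\langle [g],[g]\rangle=\tfrac12\,\#\big(B^\times\cap g\widehat R^\times g^{-1}\big).
\]
Up to isomorphism these data do not depend on $R$, because Eichler orders of the same level are locally conjugate. Let $\Z[X]^0$ be the submodule of elements of degree zero. By an \emph{$f$-eigenvector} we mean a non-zero $\Phi\in\Z[X]^0$ with $T_l\Phi=a_l\Phi$ for all primes $l\nmid N$.

The formulas of Gross--Zagier and of Gross will be used in the following special case.

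\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{CST}}]\label{formulas}
Let $K$ be an imaginary quadratic field with $D_K$ prime to $N$, and put $u=\frac12\#\cO_K^\times$. Let $\chi$ be an unramified character of $\Gal(\overline K/K)$ with values in $\{\pm1\}$, cutting out the field $H$.
\begin{itemize}
\item[(a)] If every prime dividing $N$ splits in $K$, then there is $P\in(E(H)\otimes\Q)^\chi$ such that
\[
L'(1,E/K,\chi)=\frac{8\pi^2(f,f)}{u^2\sqrt{|D_K|}}\cdot\frac{\widehat h_K(P)}{\deg\varphi}.
\]
\item[(b)] If $p$ divides $N$ exactly and is inert in $K$, and the other primes dividing $N$ split, then there is $e\in\Z[X]$ such that, for any $f$-eigenvector $\Phi$,
\[
L(1,E/K,\chi)=\frac{8\pi^2(f,f)}{u^2\sqrt{|D_K|}}\cdot\frac{\langle e,\Phi\rangle^2}{\langle\Phi,\Phi\rangle}.
\]
\end{itemize}
\end{theorem}

The elements $P$ and $e$ are the $\chi$-weighted sums of the Heegner points and of the Gross points of conductor one. There is no restriction on the parity of $D_K$. In \cite{CST} the order in (b) is described as an order of discriminant $N$ containing $\cO_K$. Such an order is maximal at $p$ and contains $\Z_l\times\Z_l$ at each $l\mid N/p$, so it is an Eichler order of level $N/p$.

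The next lemma is a well-known computation; compare \cite{CS,RT,Tak}.

\begin{lemma}\label{monodromy}
There is an $f$-eigenvector $\Phi$ with $\langle\Phi,\Phi\rangle=\deg\varphi\cdot v_p(\Delta)$.
\end{lemma}

\begin{proof}
Both $J=J_0(N)$ and $E$ are principally polarized and semistable at $p$. Let $Y_J$ and $Y_E$ be the character groups of the toric parts of their reductions over $\overline{\mathbb F}_p$. They carry Grothendieck's monodromy pairings, for which dual homomorphisms induce adjoint maps \cite{SGA}. By Tate's uniformization $Y_E=\Z y$ with $\langle y,y\rangle=v_p(\Delta)$. By the Deligne--Rapoport description of $X_0(N)$ modulo $p$, the group $Y_J$ is isomorphic to $\Z[X]^0$, compatibly with the pairings and with the $T_l$ for $l\nmid N$; see \cite[VI.6.9]{DR} and \cite[\S\S2--3]{Ri}.

Let $\alpha:Y_E\to Y_J$ and $\beta:Y_J\to Y_E$ be induced by the dual homomorphisms $\varphi_*:J\to E$ and $\varphi^*:E\to J$. Since $\varphi_*\varphi^*=\deg\varphi$, we have $\beta\alpha=\deg\varphi$. Hence $\Phi=\alpha y$ satisfies
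\[
\langle\Phi,\Phi\rangle=\langle y,\beta\alpha y\rangle=\deg\varphi\cdot v_p(\Delta),
\]
and in particular $\Phi\ne0$. The relation $\varphi_*T_l=a_l\varphi_*$ gives $T_l\Phi=a_l\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{analytic}]
Take $K$, $H$ and $A$ as in \eqref{pair}, and let $\chi$ be the genus character that cuts out $H/K$. It induces to $\chi_{d_1}\oplus\chi_{d_2}$, so
\[
L(s,E/K,\chi)=L(s,E^{d_1}/\Q)\,L(s,E^{d_2}/\Q).
\]

In case (a) we have $\chi_{d_1d_2}(-N)=-1$. By \eqref{sign} the two twists have opposite root numbers, so $r(d_1)+r(d_2)=1$. The product of their leading coefficients is thus $L'(1,E/K,\chi)\neq0$, and the point $P$ of Theorem~\ref{formulas}(a) is non-zero. As $A$ is the twist of $E/K$ by $\chi$, there is a height-preserving isomorphism $(E(H)\otimes\Q)^\chi\cong A(K)\otimes\Q$. This space has dimension one, so $\widehat h_K(P)\sim\Reg(A/K)$. With \eqref{petersson} we obtain
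\[
L'(1,E/K,\chi)\sim\frac{\|\omega\|^2}{\sqrt{|D_K|}}\cdot\Reg(A/K)=\Lambda(d_1,d_2).
\]

In case (b) the product of the leading coefficients is $L(1,E/K,\chi)\ne0$, and $\Reg(A/K)=1$. Apply Theorem~\ref{formulas}(b) to the vector $\Phi$ of Lemma~\ref{monodromy}. The integer $\langle e,\Phi\rangle$ must be non-zero, so \eqref{petersson} gives
\[
L(1,E/K,\chi)\sim\frac{\deg\varphi\cdot\|\omega\|^2}{\sqrt{|D_K|}}\cdot\frac{1}{\deg\varphi\cdot v_p(\Delta)}\sim\Lambda(d_1,d_2).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main} modulo Theorem~\ref{arithmetic}}\label{Sec3}

The auxiliary discriminants are supplied by the following case of the theorem of Friedberg and Hoffstein.

\begin{theorem}[{\cite[Theorem B]{FH}}]\label{nonvanishing}
Let $\delta\in\cD$, and let $\Sigma$ be a finite set of places of $\Q$ containing $\infty$ and the primes dividing $N$. Then there is $d\in\cD_{\le1}$ such that $d/\delta$ is a square in $\Q_v$ for every $v\in\Sigma$.
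\end{theorem}

A \emph{type} is a family of signs indexed by $\infty$ and the primes dividing $N$. The type of $d\in\cD$ consists of $\chi_d(-1)=\operatorname{sgn}(d)$ at $\infty$ and $\chi_d(l)$ at $l$. Given a type and an integer $M\geq1$, Dirichlet's theorem provides some $\delta\in\cD$ of that type prime to $M$. Applying Theorem~\ref{nonvanishing} with the primes dividing $M$ included in $\Sigma$, we see that
\begin{equation}\label{realize}
\text{every type is the type of some $d\in\cD_{\le1}$ prime to $M$.}
\end{equation}
By \eqref{sign} the root number of $E^d$ depends only on the type of $d$, and we call it the root number of the type. Reversing the sign at $\infty$, or at one prime dividing $N$ exactly, reverses the root number.

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the following two moves on types:
\begin{itemize}
\item[(a)] reverse the sign at $\infty$;
\item[(b)] starting from a type of root number $+1$, reverse the signs at $\infty$ and at one prime $p$ dividing $N$ exactly.
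\end{itemize}
After move (b) the root number is again $+1$.

Suppose that $d_1,d_2\in\cD_{\le1}$ are coprime and that their types are related by one move. Then they satisfy the corresponding hypothesis of Theorem~\ref{analytic}; in case (b) both analytic ranks are even and at most one, hence zero. They also satisfy the hypothesis of Theorem~\ref{arithmetic}. Dividing one conclusion by the other, we get
\begin{equation}\label{step}
S(d_1)\,S(d_2)\sim1 .
\end{equation}

We now pass from the type of $D$ to the type of $D'$ by moves. First make the root number $+1$, using (a) if necessary. Next apply (b) once for each prime $p\mid N$ with $\chi_D(p)\ne\chi_{D'}(p)$; by hypothesis such a prime divides $N$ exactly. Then correct the sign at $\infty$, using (a) if necessary. Finally apply (a) twice more, so that the total number $n$ of moves is at least $2$.

Put $d_0=D$ and $d_n=D'$. By \eqref{realize} we can choose in turn $d_1,\dots,d_{n-1}\in\cD_{\le1}$ having the intermediate types, each prime to $DD'$ and to those already chosen. Since $n\ge2$, any two consecutive terms of $d_0,\dots,d_n$ are coprime. So \eqref{step} applies to each consecutive pair, and
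\begin{equation}\label{chain}
S(D')\sim S(D)^{(-1)^n}.
\end{equation}
In particular $S(D)\sim1$ if and only if $S(D')\sim1$.
\end{proof}

\section{Proof of Theorem~\ref{arithmetic}}\label{Sec4}

Tate \cite{Ta} defines $\BSD$ for every abelian variety over a number field with finite Shafarevich--Tate group, and it is multiplicative in products. We use two standard facts, recalled also in the proof of \cite[Theorem 2.3]{DD1}.
\begin{itemize}
\item[(i)] The finiteness of $\Sha$ and the value of $\BSD$ are invariant under isogeny (\cite{Ta}; \cite[Chapter I, \S7]{Mi2}).
\item[(ii)] If $W/\Q$ is the restriction of scalars of $A/K$, then $\Sha(W/\Q)\cong\Sha(A/K)$. When these groups are finite, $\BSD(W/\Q)=\BSD(A/K)$ (\cite[\S1]{Mi1}).
\end{itemize}

The argument works equally well for real $K$, so we include that case for use in Section~\ref{Sec5}. The imaginary case of the following statement is Theorem~\ref{arithmetic}.

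\begin{theorem}\label{general}
Let $d_1,d_2\in\cD_{\le1}$ be coprime, not both $1$ and not both negative, and use the notation \eqref{pair}. Assume that every prime $l$ with $l^2\mid N$ splits in $K$. Put $\Omega_\infty=\|\omega\|^2$ if $K$ is imaginary, and $\Omega_\infty=(\Omega^+_{E/\Q})^2$ if $K$ is real. Then
\[
\BSD(E^{d_1}/\Q)\,\BSD(E^{d_2}/\Q)\sim\frac{\Omega_\infty}{\sqrt{|D_K|}}\cdot\Reg(A/K)\cdot\prod_{\substack{q\mid N\\ q\text{ inert in }K}}v_q(\Delta).
\]
\end{theorem}

\begin{proof}
Let $W/\Q$ be the restriction of scalars of $A/K$. The isomorphisms $E^{d_i}\times_\Q K\cong A$ define a homomorphism $E^{d_1}\times E^{d_2}\to W$. Over $K$ it becomes the endomorphism $(P,Q)\mapsto(P+Q,P-Q)$ of $A\times A$, so it is an isogeny. Both groups $\Sha(E^{d_i}/\Q)$ are finite. By (i) and (ii), $\Sha(A/K)$ is finite, hence of square order, and
\begin{equation}\label{milne}
\BSD(E^{d_1}/\Q)\,\BSD(E^{d_2}/\Q)=\BSD(A/K)\sim\Reg(A/K)\cdot\prod_{v\nmid\infty}c_v(A/K)\cdot\Omega(A/K).
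\end{equation}
It remains to evaluate the last two factors.

\medskip
\emph{The Tamagawa numbers.} Let $l$ be a prime. If $l\nmid N$, choose $i$ with $l\nmid d_i$. Then $E^{d_i}$ has good reduction at $l$, so $c_v(A/K)=1$ for $v\mid l$. If $l\mid N$ splits in $K$, the two places above $l$ together contribute the square $c_l(E^{d_1}/\Q)^2$. If $l\mid N$ is inert, then $E^{d_1}$ has multiplicative reduction at $l$. This reduction is split over the unramified quadratic extension $K_v$ of $\Q_l$, so $c_v(A/K)=-v_l(j(E))=v_l(\Delta)$. Hence
\begin{equation}\label{tamagawa}
\prod_{v\nmid\infty}c_v(A/K)\sim\prod_{\substack{q\mid N\\ q\text{ inert in }K}}v_q(\Delta).
\end{equation}

\medskip
\emph{The period.} Complete the square in a global minimal equation, so that $E$ is given by $y^2=g(x)$ with $g=4x^3+b_2x^2+2b_4x+b_6$ and $\omega=dx/y$. Then $A$ is given by $d_1y^2=g(x)$, and we take $\eta=dx/y$ on $A$. The map $\iota(x,y)=(x,\sqrt{d_1}\,y)$ is an isomorphism $A\to E$ over $H$, and
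\[
\eta=\sqrt{d_1}\cdot\iota^*\omega .
\]
Let $w$ be a finite place of $H$, lying above a place $v$ of $K$ and a prime $l$. The differential $\omega$ is still a N\'eron differential over $H_w$, because either $E$ has good reduction at $l$ or $H/\Q$ is unramified at $l$. The differential $\eta_v$ is also still a N\'eron differential over $H_w$, because $H_w/K_v$ is unramified. Therefore $\iota^*\omega/\eta_v$ is a unit at $w$, and $|\eta/\eta_v|_v=|d_1|_v^{1/2}$.

The product of these numbers over the finite places of $K$ is $|d_1|^{-1}$. Transporting the archimedean integrals to $E$ by $\iota$, we find that their product is $|d_1|\,\Omega_\infty$. Thus
\begin{equation}\label{period}
\Omega(A/K)=\Omega_\infty/\sqrt{|D_K|}.
\end{equation}
Substituting \eqref{tamagawa} and \eqref{period} in \eqref{milne} proves the theorem.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{The case of a real quadratic field}\label{Sec5}

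We end by recovering the two results from which Barrios and Mok deduce their theorem. Let $N=N_+N_-$, and let $D>1$ satisfy the modified Heegner hypothesis as in Corollary~\ref{BMcor}, but with no condition on analytic ranks. Let $\nu$ be the number of primes dividing $N_-$, and put $\widetilde c_q=\gcd(2,v_q(\Delta))$ for $q\mid N_-$. For positive $d\in\cD$ define
\[
u_d=\sqrt d\cdot\frac{\Omega^+_{E^d/\Q}}{\Omega^+_{E/\Q}},\qquad t(d)=u_d\prod_{l\mid d}c_l(E^d/\Q).
\]

\begin{theorem}[{\cite[Theorem 1.3]{BM}}]\label{local}
The number $2^{-\nu}\,t(D)\prod_{q\mid N_-}\widetilde c_q$ is an even power of $2$.
\end{theorem}

Identities of this kind go back to Kramer \cite{Kr} and Kramer--Tunnell \cite{KT}. We avoid any computation at $2$ by a global argument, in the spirit of \cite{DD2}.

\begin{proof}
We first claim that $t(d)$ modulo squares depends only on the classes of $d$ in $\Q_l^\times/(\Q_l^\times)^2$ for $l\mid 2N$. With $g$ as in Section~\ref{Sec4}, the curve $E^d$ has the equation $y^2=\frac14d^3g(x/d)$. This equation is integral at odd primes, and it has discriminant $d^6\Delta$ and real period $\Omega^+_{E/\Q}/\sqrt d$. Hence $u_d$ is rational, and the minimal discriminant of $E^d$ is $u_d^{-12}d^6\Delta$. The equation is minimal at an odd prime $l$: if $l\nmid d$ the twist is unramified, and if $l\mid d$ then $v_l(d^6\Delta)=6$. So $u_d$ is a power of $2$. Both $u_d$ and $c_2(E^d/\Q)$ are therefore determined by the class of $d$ at $2$.

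At an odd prime $l\mid d$ the reduction type is $\mathrm I_0^*$, and $c_l(E^d/\Q)$ is one more than the number of roots of $g$ modulo $l$ \cite[IV.9.4, Step 6]{Si}. The discriminant of $g$ is $16\Delta$. So $c_l(E^d/\Q)=2$ if the Hilbert symbol $(\Delta,d)_l=(\frac{\Delta}{l})$ is $-1$, and $c_l(E^d/\Q)\in\{1,4\}$ otherwise. Since $d>0$, Hilbert reciprocity shows that the product of these symbols over the odd primes $l\mid d$ is $\prod_{l\mid 2N}(\Delta,d)_l$. This proves the claim.

By Theorem~\ref{nonvanishing}, choose a positive $d_2\in\cD_{\le1}$ such that $d_2/D$ is a square at all primes dividing $2ND$. Then choose a positive $d_1\in\cD_{\le1}$ that is a square at all primes dividing $2Nd_2$. By the claim, $t(d_2)\sim t(D)$ and $t(d_1)\sim t(1)=1$. Theorem~\ref{general} applies to this pair, and the primes dividing $N$ that are inert in $K$ are those dividing $N_-$.

We compare that theorem with the definition of $\BSD$ over $\Q$. At $l\mid N_+$ the two twists have the same Tamagawa number. At $q\mid N_-$ one has split and the other non-split multiplicative reduction, so their Tamagawa numbers have product $v_q(\Delta)\,\widetilde c_q$. Cancelling common factors leaves
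\[
t(D)\prod_{q\mid N_-}\widetilde c_q\sim\frac{\Reg(A/K)}{\Reg(E^{d_1}/\Q)\,\Reg(E^{d_2}/\Q)}\sim2^{\,r(d_1)+r(d_2)}\sim2^{\nu}.
\]
The middle step holds because the two eigenspaces in $A(K)\otimes\Q$ are orthogonal and $\widehat h_K=2\widehat h_\Q$. The last step follows from \eqref{sign}.

The number in the statement is thus a rational square. Each of its factors is a power of $2$, except possibly $c_2(E^D/\Q)$ when $D$ is even. That factor is at most $4$ because the reduction is additive, and it cannot be $3$ because the product is a square.
\end{proof}

\begin{remark}
Let $F=\Q(\sqrt D)$, and suppose that $\nu$ is odd and $L'(1,E/F)\neq0$, so that $\{r(1),r(D)\}=\{0,1\}$. Whichever of $S(1)$ and $S(D)$ belongs to the curve of rank zero is rational, by the Manin--Drinfeld theorem. So \eqref{chain} gives $S(1)S(D)\sim1$, and Theorem~\ref{general} yields
\[
L'(1,E/F)\sim\frac{(\Omega^+_{E/\Q})^2}{\sqrt D}\cdot\Reg(E/F)\cdot\prod_{q\mid N_-}v_q(\Delta).
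\]
This is the Gross--Zagier formula modulo squares of \cite[Theorem 1.2]{BM}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ag} A. Agashe, \emph{Squareness in the special $L$-value and special $L$-values of twists}, arXiv:0810.5179.

\bibitem{BM} A. J. Barrios and C. P. Mok, \emph{On the Birch and Swinnerton-Dyer formula modulo squares for certain quadratic twists of elliptic curves}, arXiv:2510.00926.

\bibitem{CST} L. Cai, J. Shu and Y. Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014), 2523--2572.

\bibitem{Ca4} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1. IV. Proof of the Hauptvermutung}, J. Reine Angew. Math. \textbf{211} (1962), 95--112.

\bibitem{Ca8} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1. VIII. On conjectures of Birch and Swinnerton-Dyer}, J. Reine Angew. Math. \textbf{217} (1965), 180--199.

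\bibitem{CS} B. Conrad and W. A. Stein, \emph{Component groups of purely toric quotients}, Math. Res. Lett. \textbf{8} (2001), 745--766.

\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in: Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem{DD1} T. Dokchitser and V. Dokchitser, \emph{On the Birch--Swinnerton-Dyer quotients modulo squares}, Ann. of Math. (2) \textbf{172} (2010), 567--596.

\bibitem{DD2} T. Dokchitser and V. Dokchitser, \emph{Root numbers and parity of ranks of elliptic curves}, J. Reine Angew. Math. \textbf{658} (2011), 39--64.

\bibitem{FH} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. (2) \textbf{142} (1995), 385--423.

\bibitem{Gr} B. H. Gross, \emph{Heights and the special values of $L$-series}, in: Number theory (Montreal, 1985), CMS Conf. Proc. 7, Amer. Math. Soc., 1987, 115--187.

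\bibitem{GZ} B. H. Gross and D. B. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986), 225--320.

\bibitem{SGA} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288, Springer, 1972, 313--523.

\bibitem{Ko} V. A. Kolyvagin, \emph{Euler systems}, in: The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990, 435--483.

\bibitem{Kr} K. Kramer, \emph{Arithmetic of elliptic curves upon quadratic extension}, Trans. Amer. Math. Soc. \textbf{264} (1981), 121--135.

\bibitem{KT} K. Kramer and J. Tunnell, \emph{Elliptic curves and local $\varepsilon$-factors}, Compositio Math. \textbf{46} (1982), 307--352.

\bibitem{Mi1} J. S. Milne, \emph{On the arithmetic of abelian varieties}, Invent. Math. \textbf{17} (1972), 177--190.

\bibitem{Mi2} J. S. Milne, \emph{Arithmetic duality theorems}, Perspectives in Math. 1, Academic Press, 1986.

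\bibitem{Mok} C. P. Mok, \emph{On a theorem of Bertolini--Darmon on the rationality of Stark--Heegner points over genus fields of real quadratic fields}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1391--1419.

\bibitem{OAI} OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{Ri} K. A. Ribet, \emph{On modular representations of $\Gal(\overline{\Q}/\Q)$ arising from modular forms}, Invent. Math. \textbf{100} (1990), 431--476.

\bibitem{RT} K. A. Ribet and S. Takahashi, \emph{Parametrizations of elliptic curves by Shimura curves and by classical modular curves}, Proc. Natl. Acad. Sci. USA \textbf{94} (1997), 11110--11114.

\bibitem{Si} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Graduate Texts in Math. 151, Springer, 1994.

\bibitem{Tak} S. Takahashi, \emph{Degrees of parametrizations of elliptic curves by Shimura curves}, J. Number Theory \textbf{90} (2001), 74--88.

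\bibitem{Ta} J. Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki 1965/66, Exp. 306.

\end{thebibliography}

\end{document}
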